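\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Nk}{\mathcal N}
\newcommand{\Bk}{\mathcal B}
\newcommand{\Dk}{\mathcal D}
\newcommand{\Ik}{\mathcal I}
\newcommand{\hl}{\underline h}

\begin{document}

\title[Multiple ergodic averages along arbitrary sequences]{Dimension spectra of multiple ergodic averages along arbitrary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the level sets of the averages $\frac1n\sum_{k<n}w_kf(T^{a_1(k)}x,\ldots,T^{a_\ell(k)}x)$ on the full shift, for arbitrary increasing sequences $a_1,\ldots,a_\ell$. Their Hausdorff dimension obeys a variational principle, for all continuous $f$ and bounded weights, if and only if the overlap graphs of the sequences contain no expanders of linear size. The spectrum is then a Legendre transform. The condition holds for any two sequences, and for any number of sequences with comparable counting functions, such as polynomials, Beatty sequences and the primes. For three sequences of linear growth the spectrum can be discontinuous.
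\end{abstract}

\maketitle

\section{Introduction}

Fix $m\ge2$, and let $T$ be the shift on $\Sigma_m=\{0,\ldots,m-1\}^{\N_0}$, where $\N_0=\{0,1,\ldots\}$. The set of points at which the Birkhoff averages of a continuous function tend to $\alpha$ has a well-understood Hausdorff dimension. It is the largest entropy of an invariant measure with mean $\alpha$, divided by $\log m$. It is also the Legendre transform of the pressure, and in particular it is concave in $\alpha$, see \cite{FFW}. These statements make up the multifractal formalism.

Fan, Liao and Ma \cite{FLM} and Kifer \cite{Kif} initiated the corresponding study for the multiple ergodic averages of Furstenberg \cite{Fur}. A basic example is $\frac1n\sum_{k<n}x_kx_{2k}$, whose level sets are not shift-invariant. Building on the work of Kenyon, Peres and Solomyak \cite{KPS}, its spectrum was found in \cite{PS} and \cite{FSW}. The latter paper treats all averages of $\varphi(x_k,x_{qk},\ldots,x_{q^{\ell-1}k})$. Peres, Schmeling, Seuret and Solomyak \cite{PSSS} computed the dimension of sets such as $\{x:\ x_kx_{2k}x_{3k}=0\text{ for all }k\ge1\}$, by a variational formula and by nonlinear equations on a tree, and proposed the multifractal analysis of averages with any number of terms as the next step. In \cite{KPS,PS,FSW,PSSS} the integers split exactly into orbits of a multiplicative semigroup, and distinct orbits do not interact. For averages with one term and weights, see \cite{BRS,Fan}; concavity of the spectrum in that case is proved in \cite{BRS}.

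\medskip

Multiple averages are also studied along polynomials, fractional powers, primes, Beatty sequences and random sequences. For such times there is in general no exact splitting. There is none even for the times $k,2k$, once the function depends on two consecutive digits. So it is natural to ask which feature of the times is responsible for the multifractal formalism.

We answer this question for the averages
\begin{equation}\label{def-S}
S_n(x)=\frac1n\sum_{k=0}^{n-1}w_k\,f\bigl(T^{a_1(k)}x,\ldots,T^{a_\ell(k)}x\bigr),
\end{equation}
where $a_1,\ldots,a_\ell$ are arbitrary strictly increasing sequences, $f$ is continuous and $(w_k)$ is bounded. Join two indices by an edge if the corresponding terms read nearby digits. The only obstruction to the formalism is an expander occupying a positive proportion of this graph. In its absence we obtain two formulas for the dimension, parallel to those of \cite{PSSS}. They are not closed expressions, as one should expect in this generality, but they determine which level sets are nonempty and show that the spectrum is concave.

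The obstruction never occurs for $\ell=2$, because of planarity. For any $\ell$, it does not occur if the counting functions of the sequences are comparable, which covers the families listed above. It can occur for $\ell=3$, and then the spectrum of an unweighted average of a function of three digits can have a jump.

Section 2 states the results, and Section 3 collects three lemmas. The lower bound for the dimension, which is the main step, is proved in Section 4. Section 5 completes the proofs of the two formulas and of the converse. Section 6 verifies the criterion in the cases just mentioned, and Section 7 is devoted to examples.

\section{Statement of results}

We equip $\Sigma_m$ with the metric $m^{-\min\{t:\,x_t\ne y_t\}}$ and write $[u]$ for the cylinder of a word $u$. A \emph{system of times} is a tuple $\mathbf a=(a_1,\ldots,a_\ell)$ of strictly increasing maps $\N_0\to\N_0$. Given a continuous $f:\Sigma_m^\ell\to\R^d$ and a bounded real sequence $(w_k)$, define $S_n$ by \eqref{def-S} and put
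$$
E(\alpha)=\{x\in\Sigma_m:\ S_n(x)\to\alpha\},\qquad D(\alpha)=\dim_HE(\alpha),\qquad \alpha\in\R^d.
$$
By convention, $\dim_H\emptyset=\sup\emptyset=-\infty$.

For $R\ge1$, the \emph{window} of an index $k$ is the set of positions
$$
W_R(k)=\{a_i(k)+r:\ 1\le i\le\ell,\ 0\le r<R\}.
$$
The \emph{overlap graph} $G_R$ has vertex set $\N_0$, and distinct indices are adjacent when their windows intersect. A finite graph $H$ is a \emph{$c$-expander} if every set $A$ of at most half of its vertices has at least $c|A|$ neighbours outside $A$.

\medskip

\noindent{\bf Definition.} {\em The system $\mathbf a$ has \emph{large expanders} if there are $R\ge1$ and $c>0$ such that, for infinitely many $n$, some set of at least $cn$ indices in $[0,n)$ induces a $c$-expander in $G_R$.}

\medskip

For a Borel probability measure $\nu$ on $\Sigma_m$, not necessarily invariant, let
$$
H_n(\nu)=-\sum_{|u|=n}\nu[u]\log_m\nu[u],\qquad \hl(\nu)=\liminf_{n\to\infty}\frac{H_n(\nu)}n.
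$$

\begin{theorem}\label{th-var}
{\bf (i)} If $\mathbf a$ has no large expanders, then for all $f$, $(w_k)$ and $\alpha$,
\begin{equation}\label{eq-var}
D(\alpha)=\sup\Bigl\{\hl(\nu):\ \int S_n\,d\nu\to\alpha\Bigr\}.
\end{equation}
When $E(\alpha)\neq\emptyset$, the supremum is attained by a measure carried by $E(\alpha)$.

{\bf (ii)} If $\mathbf a$ has large expanders, then \eqref{eq-var} fails for some locally constant $f$, some weights $w_k\in\{0,1\}$ and some $\alpha$.
\end{theorem}

In \eqref{eq-var} only the expectations of $S_n$ are required to converge. The measure $\nu$ may well give no mass to $E(\alpha)$.

Let $\pi_i(t)=|\{k:\ a_i(k)\le t\}|$ be the counting function of $a_i$.

\begin{theorem}\label{th-times}
The system $\mathbf a$ has no large expanders in each of the following cases:

{\bf (i)} $\ell\le2$;

{\bf (ii)} for all $i,j\le\ell$, the ratio $\pi_i(t)/\pi_j(t)$ has a limit in $[0,\infty]$ as $t\to\infty$.
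\end{theorem}

Condition (ii) involves no arithmetic information. It holds for Furstenberg's times $k,2k,\ldots,\ell k$, and for many others, see Examples~\ref{ex-reg} and \ref{ex-hardy}.

The second formula uses nonlinear equations on the tree of words. A \emph{test} is a pair $(p,\sigma)$ of finitely supported sequences indexed by $n\ge1$, where $(p_n)$ is a probability vector and $\sigma_n\in\R^d$. Let $N=\max\{n:\ p_n>0\}$ and $b_t=\sum_{n>t}p_n/n$. Define $v(u)$ for $|u|\le N$ by
\begin{equation}\label{eq-tree}
\begin{aligned}
v(u)&=\max_{x\in[u]}\sum_n\langle\sigma_n,S_n(x)\rangle&&\text{if }|u|=N,\\
m^{v(u)/b_t}&=\sum_{i=0}^{m-1}m^{v(ui)/b_t}&&\text{if }|u|=t<N,
\end{aligned}
\end{equation}
and let $\Pi(p,\sigma)=v(\varnothing)$ be the value at the root. The \emph{pressure} at $z\in\R^d$ is
$$
P(z)=\inf\,\liminf_{i\to\infty}\Pi(p^i,\sigma^i)\in[-\infty,\infty).
$$
The infimum is over all sequences of tests such that the minima of their supports tend to infinity, $\sum_n|\sigma_n^i|$ stays bounded, and $\sum_n\sigma^i_n\to z$. A test concentrated at a single $n$ gives the normalized logarithm of the usual partition function.

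\begin{theorem}\label{th-leg}
If $\mathbf a$ has no large expanders, then for every $\alpha\in\R^d$,
$$
D(\alpha)=\inf_{z\in\R^d}\bigl(P(z)-\langle z,\alpha\rangle\bigr).
$$
In particular, $D$ is concave and upper semicontinuous, and $\{\alpha:\ E(\alpha)\ne\emptyset\}$ is compact and convex.
\end{theorem}

There is also a form of the dichotomy without weights. By a \emph{subsystem} of $\mathbf a$ we mean the system obtained by restricting the index $k$ to an infinite set and renumbering.

\begin{corollary}\label{cor-sub}
Let $w_k\equiv1$. The function $D$ is concave for every subsystem of $\mathbf a$ and every continuous vector-valued $f$ if and only if, for all $R$ and $c>0$, the induced $c$-expanders in $G_R$ have bounded size.
\end{corollary}

Finally, the bound on $\ell$ in Theorem~\ref{th-times}(i) is sharp, even for the simplest potentials.

\begin{theorem}\label{th-jump}
Let $m=3$. There are strictly increasing sequences $a_1,a_2,a_3$ with $a_i(k)=O(k)$ such that the following holds. For every $\eps>0$ there is $\varphi:\{0,1,2\}^3\to\R$ for which the averages
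$$
\frac1n\sum_{k<n}\varphi\bigl(x_{a_1(k)},x_{a_2(k)},x_{a_3(k)}\bigr)
$$
have $E(\alpha)\ne\emptyset$ for all $\alpha\in[-1,1]$, while
$$
D(0)\ge\log_32\qquad\text{and}\qquad D(\alpha)\le\eps\quad\text{for }0<\alpha\le1.
$$
\end{theorem}

\section{Preliminaries}

Since the $a_i$ are strictly increasing,
\begin{equation}\label{eq-win}
|W_R(k)|\le\ell R,\qquad \min W_R(k)\ge k,\qquad |\{k:\ t\in W_R(k)\}|\le\ell R\quad\text{for all }t.
\end{equation}
The first lemma is a form of the known relation between expanders and separators, see \cite{Kri}.

\begin{lemma}\label{lem-sep}
The system $\mathbf a$ has no large expanders if and only if the following holds. For all $R$ and $\eps>0$, and all large $n$, one can delete at most $\eps n$ indices from $[0,n)$ so that every component of the graph induced by $G_R$ on the rest has at most $\eps n$ vertices.
\end{lemma}

\begin{proof}
Suppose there are no large expanders. Let $\eps<1$, put $c=\eps/(1+\log_2(1/\eps))$, and let $n$ be large. A component $H$ with more than $\eps n$ vertices is not a $c$-expander, so some $A\subset H$ with $|A|\le|H|/2$ has fewer than $c|A|$ neighbours in $H\setminus A$. Delete these neighbours, charge $c$ to each vertex of $A$, and repeat as long as possible. Whenever a vertex is charged, the size of its component is at least halved. Hence it is charged at most $1+\log_2(1/\eps)$ times, and at most $\eps n$ vertices are deleted.

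Conversely, let $H\subset[0,n)$ be a $c$-expander with $|H|\ge cn$ and $c\le1$. Suppose that a set $Z$ can be deleted as in the statement, with $\eps=c^2/8$. Then $Z$ and all components of $H\setminus Z$ have size at most $|H|/8$. So some union $A$ of these components has $|H|/4\le|A|\le|H|/2$. Its neighbours in $H\setminus A$ lie in $Z$, whence $c^2n/4\le c|A|\le\eps n$, a contradiction.
\end{proof}

Write $h_t(\nu)=H_{t+1}(\nu)-H_t(\nu)\in[0,1]$ for the conditional entropy of $x_t$ given the earlier digits.

\begin{lemma}\label{lem-tree}
For every test,
$$
\Pi(p,\sigma)=\max_\nu\Bigl(\sum_np_n\frac{H_n(\nu)}n+\sum_n\Bigl\langle\sigma_n,\int S_n\,d\nu\Bigr\rangle\Bigr).
$$
\end{lemma}

\begin{proof}
The first sum equals $\sum_{t<N}b_th_t(\nu)$. If $|u|=t<N$ and $(\rho_i)$ is a probability vector, then by \eqref{eq-tree} and Jensen's inequality,
$$
-b_t\sum_i\rho_i\log_m\rho_i+\sum_i\rho_iv(ui)\le v(u),
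$$
with equality for $\rho_i=m^{(v(ui)-v(u))/b_t}$. Apply this to $\rho_i=\nu[ui]/\nu[u]$, average over $u$ and sum over $t$. The result is
$$
\sum_{t<N}b_th_t(\nu)+\sum_{|u|=N}\nu[u]v(u)\le v(\varnothing),
$$
which gives one inequality. For equality, use the optimal $\rho_i$ at each vertex, and put the mass of each cylinder of length $N$ at a point where the maximum in \eqref{eq-tree} is attained.
\end{proof}

We also need the Lov\'asz Local Lemma, together with the bound on conditional probabilities that its proof provides.

\begin{lemma}[see Theorems 1.1 and 2.1 in \cite{HSS}]\label{lem-lll}
Consider finitely many independent random variables, and finitely many events $\Bk_j$, each determined by a specified subfamily of them. Write $A\sim B$ if the subfamilies of two events intersect. Suppose there are $y_j\in(0,1)$ with
$$
\Prob(\Bk_j)\le y_j\prod_{i\ne j:\ \Bk_i\sim\Bk_j}(1-y_i)\quad\text{for all }j.
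$$
Then $\Omega=\bigcap_j\Bk_j^c$ has positive probability, and every event $A$ determined by a subfamily satisfies
$$
\Prob(A\mid\Omega)\le\Prob(A)\prod_{j:\ \Bk_j\sim A}(1-y_j)^{-1}.
$$
\end{lemma}

\section{Lower bound for $\dim_HE(\alpha)$}

The lower bounds in Theorems~\ref{th-var} and \ref{th-leg} both come from the following statement.

\begin{proposition}\label{prop-main}
Suppose that $\mathbf a$ has no large expanders. Let $s\in\R$, and let $\nu_1,\nu_2,\ldots$ be probability measures with
$$
\liminf_{q\to\infty}\hl(\nu_q)\ge s,\qquad \lim_{q\to\infty}\,\limsup_{n\to\infty}\Bigl|\int S_n\,d\nu_q-\alpha\Bigr|=0.
$$
Then there is a probability measure $\eta$ with $\eta(E(\alpha))=1$ and $\max_{|u|=n}\eta[u]\le m^{-sn+o(n)}$. In particular, $\hl(\eta)\ge s$ and $D(\alpha)\ge s$.
\end{proposition}

In \cite{KPS,PSSS}, independent copies of a measure are placed on the orbits of a semigroup. We place them on the pieces of a random partition of the indices. The pieces are small, which gives concentration, and they separate few adjacent indices, which preserves the expectations. Our hypothesis contains no rate, so the concentration may be too weak for the Borel--Cantelli lemma. This is why we use the Local Lemma.

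\subsection{Cells}
An integer $k\ge1$ has \emph{level} $j$ if $2^j\le k<2^{j+1}$. Apply Lemma~\ref{lem-sep} with $R=\lam$ and $\eps=2^{-11\lam}$, for each integer $\lam\ge1$. We obtain $J_\lam$ such that, for every $j\ge J_\lam$, one can delete at most $2^{j-10\lam}$ indices from $[0,2^{j+\lam})$ and leave only components of $G_\lam$ of size at most $2^{j-10\lam}$. We may assume $J_{\lam+1}\ge2J_\lam\ge2$.

For $J_\lam\le j<J_{\lam+1}$ put $\lam_j=\lam$, and let $Z_j$ be the deleted set. Then $\lam_j$ is nondecreasing, and for large $j$,
\begin{equation}\label{eq-lam}
\lam_j\to\infty,\qquad\lam_j=O(\log j),\qquad|\lam_i-\lam_j|\le1\quad\text{if }j/2\le i\le2j.
\end{equation}
Let $r_j=\lfloor\lam_j^{1/4}\rfloor$. Fix a large $j_0$, and ignore all indices below $2^{j_0}$ from now on.

For $k$ of level $j$ put $W(k)=W_{r_j}(k)$, and let $G$ be the overlap graph of these windows. Let $f_k(x)$ be the $k$-th summand in \eqref{def-S}, evaluated after all digits of $x$ outside $W(k)$ are replaced by $0$. The $f_k$ are uniformly bounded, and since $f$ is uniformly continuous,
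\begin{equation}\label{eq-trunc}
\sup_x\Bigl|S_n(x)-\frac1n\sum_{k<n}f_k(x)\Bigr|\to0.
\end{equation}

For $i\ge j_0$ let $B_i=[2^i,2^{i+\lam_i})$. We discard an index $k$ of level $j$ if
\begin{itemize}
\item[(a)] $k\in Z_i\cap B_i$ for some $i\ge j_0$, or
\item[(b)] $k$ is adjacent in $G$ to an index smaller than $2^{j-r_j}$.
\end{itemize}
At level $j$, rule (a) discards at most $\sum_{j_0\le i\le j}2^{i-10\lam_i}$ indices. By \eqref{eq-win}, rule (b) discards at most $(\ell r_j)^22^{j-r_j}$. Both numbers are $o(2^j)$, so the set $V$ of remaining indices has density one.

A \emph{cell of generation $i$} is a component of the graph induced by $G$ on $V\cap B_i$. Cells of different generations are regarded as distinct. On $B_i$ the graph $G$ is contained in $G_{\lam_i}$, hence
\begin{equation}\label{eq-cell}
|C|\le2^{i-10\lam_i}\quad\text{for every cell $C$ of generation }i.
\end{equation}
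An index $k\in V$ of level $j$ lies in at least one and at most $\lam_j$ cells, and their generations belong to $(j-\lam_j,j]$. Let $\Nk(k)$ consist of $k$ and its $G$-neighbours in $V$.

\begin{lemma}\label{lem-cells}
Let $k\in V$ have a large level $j$, and write $\lam=\lam_j$, $r=r_j$. Then $|\Nk(k)|\le2\ell^2r^2$, and all members of $\Nk(k)$ have levels in $[j-2r,j+2r]$. At least $\lam-4r-1$ cells contain $\Nk(k)$, and $O(r^3)$ other cells meet it.
\end{lemma}

\begin{proof}
Let $k'\in\Nk(k)$ have level $j'$. Neither $k$ nor $k'$ was discarded by (b), so $j'\ge j-r$ and $j\ge j'-r_{j'}\ge j'/2$. By \eqref{eq-lam}, $r_{j'}\le r+1$, and therefore $j'\le j+2r$. Now \eqref{eq-win} gives $|\Nk(k)|\le\ell r\cdot\ell(r+1)$.

If $j+2r+2-\lam\le i\le j-2r$, then $i+\lam_i\ge j+2r+1$, so $\Nk(k)\subset B_i$. Being connected, $\Nk(k)$ lies in one cell of generation $i$. This gives $\lam-4r-1$ cells. Each member of $\Nk(k)$ lies in at most $\lam+1$ cells, hence in at most $4r+2$ further ones.
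\end{proof}

\subsection{A random point}
Choose $\eps_q\to0$ and $n_q$ such that
\begin{equation}\label{eq-nuq}
H_n(\nu_q)\ge(s-\eps_q)n,\qquad\Bigl|\int S_n\,d\nu_q-\alpha\Bigr|\le\eps_q\qquad\text{for }n\ge n_q.
\end{equation}
Let the real numbers $\tau_j\ge1$ increase to infinity so slowly that $\tau_{2j}-\tau_j\to0$ and, for large $j$, $n_q\le2^j$ whenever $q\le\tau_j+1$. Let $\theta_j$ be the law of $\lfloor\tau_j+U\rfloor$, with $U$ uniform on $[0,1]$. The total variation distance between $\theta_i$ and $\theta_j$ is at most $|\tau_i-\tau_j|$.

We attach random data to the cells, independently for different cells. A cell $C$ of generation $i$ receives a \emph{type} $q_C$ with law $\theta_i$, and a sequence $Y^C\in\Sigma_m$ with conditional law $\nu_{q_C}$. Independently of these, it receives a \emph{label} uniform on $[0,1]$.

For $k\in V$, let $C(k)$ be the cell with the least label among those containing $k$. Such random priorities are a familiar device in graph partitioning, see e.g.\ \cite{CKR}. If the cell with the least label among those meeting $\Nk(k)$ contains $\Nk(k)$, then all members of $\Nk(k)$ choose it. So by Lemma~\ref{lem-cells}, for $k$ of level $j$,
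\begin{equation}\label{eq-cut}
\Prob\bigl(C(\cdot)\text{ is not constant on }\Nk(k)\bigr)=O(r_j^3/\lam_j)=o(1).
\end{equation}

We now define a random point $X\in\Sigma_m$ and random numbers $I_t\ge0$. Call a position $t$ \emph{covered} if $t\in W(k)$ for some $k\in V$, and let $\kappa(t)$ be the least such $k$. Note that $\kappa(t)\le t$. For covered $t$, with $C=C(\kappa(t))$, put
$$
X_t=Y_t^C,\qquad I_t=-\log_m\frac{\nu_{q_C}[Y_0^C\ldots Y_t^C]}{\nu_{q_C}[Y_0^C\ldots Y_{t-1}^C]}.
$$
If $t$ is not covered, let $X_t$ be a uniform digit independent of everything else, and put $I_t=1$. The second moments of the $I_t$ are uniformly bounded, since $y\log^2y$ is bounded on $(0,1]$.

\begin{lemma}\label{lem-info}
For every word $u$ of length $n$ and every $b\in\R$,
$$
\Prob\Bigl(X\in[u],\ \sum_{t<n}I_t\ge b\Bigr)\le m^{-b}.
$$
\end{lemma}

\begin{proof}
Let $\mathcal F_t$ be generated by all labels and types, and by the digits at positions smaller than $t$ of $X$ and of all the $Y^C$. On the event $X_t=u_t$ we have $m^{-I_t}=\Prob(X_t=u_t\mid\mathcal F_t)$. Hence $\E(\mathbf 1_{\{X_t=u_t\}}m^{I_t}\mid\mathcal F_t)\le1$. The variable $\mathbf 1_{\{X_t=u_t\}}m^{I_t}$ is $\mathcal F_{t+1}$-measurable, so the product of these variables over $t<n$ has expectation at most $1$. Apply Markov's inequality.
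\end{proof}

Let $n$ have a large level $j$, and write $\lam=\lam_j$, $r=r_j$. Put $K_n=V\cap[2^{j-\lam},n)$. Let $L_n$ be the set of $t<n$ which are either not covered or satisfy $\kappa(t)\in K_n$. The set $K_n$ misses $o(n)$ elements of $[0,n)$, and $L_n$ misses at most $\ell r2^{j-\lam}=o(n)$. Define
$$
F_n=\sum_{k\in K_n}f_k(X),\qquad\Ik_n=\sum_{t\in L_n}I_t.
$$

\begin{lemma}\label{lem-mom}
The variables $F_n$ and $\Ik_n$ are determined by the data of the cells with generations in $[j-3\lam,j+\lam]$. Moreover,
$$
\E F_n=n\alpha+o(n),\qquad\E\Ik_n\ge sn-o(n),
$$
$$
\E|F_n-\E F_n|^2+\E|\Ik_n-\E\Ik_n|^2=O(2^{2j-8\lam}).
$$
\end{lemma}

\begin{proof}
If $k\in V$ and $t\in W(k)$, then $\kappa(t)\in\Nk(k)$. Thus $f_k(X)$ is determined by the data of the cells meeting $\Nk(k)$. For covered $t$, the variable $I_t$ is determined by the data of the cells containing $\kappa(t)$; otherwise it is constant. The first assertion now follows from Lemma~\ref{lem-cells}.

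For every generation $i$ in this range, $\theta_i$ is within $o(1)$ of $\theta_j$ in total variation. The choice of $C(k)$ depends only on the labels. If $C(\cdot)$ is constant on $\Nk(k)$, then $X$ agrees with $Y^{C(k)}$ on $W(k)$. Conditioning on the labels and using \eqref{eq-cut}, we get
$$
\E f_k(X)=\sum_q\theta_j(q)\int f_k\,d\nu_q+o(1),\qquad
\E I_t\ge\sum_q\theta_j(q)h_t(\nu_q)-o(1),
$$
uniformly in $k\in K_n$ and $t\in L_n$. For uncovered $t$ the second estimate holds because $h_t\le1$. Sum over $k$ and $t$. The omitted terms contribute $o(n)$, so \eqref{eq-trunc} and \eqref{eq-nuq} give the claims about the expectations.

By \eqref{eq-cell} and \eqref{eq-lam}, every cell involved has $O(2^{j-9\lam})$ elements. The terms $f_k(X)$ and $f_{k'}(X)$ are independent unless some cell meets both $\Nk(k)$ and $\Nk(k')$. There are $O(r^2\lam)$ cells meeting $\Nk(k)$, and each index belongs to $\Nk(k')$ for $O(r^2)$ values of $k'\in K_n$. So each term is correlated with $O(r^4\lam2^{j-9\lam})=O(2^{j-8\lam})$ others.

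Likewise, for covered $t$ and $t'$, the terms $I_t$ and $I_{t'}$ are independent unless $\kappa(t)$ and $\kappa(t')$ share a cell. For given $t$ this leaves $O(r\lam2^{j-9\lam})$ values of $t'$. Both sums have fewer than $2^{j+1}$ terms, with bounded second moments, and the last estimate follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-main}}
Let $\Dk_j$ be the set of multiples of $2^{j-\lam_j}$ of level $j$, so that $|\Dk_j|=2^{\lam_j}$. Let $\Bk_j$ be the event that, for some $n\in\Dk_j$, one of $F_n$, $\Ik_n$ differs from its expectation by more than $2^{j-\lam_j}$. By Lemma~\ref{lem-mom} and Chebyshev's inequality,
$$
\Prob(\Bk_j)=O(2^{-5\lam_j}).
$$

The event $\Bk_j$ is determined by the cells with generations in $[j-3\lam_j,j+\lam_j]$. Fix a large $j_1$ and consider only $j\ge j_1$. By \eqref{eq-lam}, at most $10\lam_j$ other events $\Bk_i$ satisfy $\Bk_i\sim\Bk_j$, and each of them has $\lam_i\ge\lam_j-1$. With $y_j=2^{-2\lam_j}$, the product in the hypothesis of Lemma~\ref{lem-lll} is thus at least $1-40\lam_j2^{-2\lam_j}\ge1/2$. So the lemma applies to $\Bk_{j_1},\ldots,\Bk_N$ for every $N$. Let $\Omega_N$ be the event that none of these occurs, and let $\eta_N$ be the law of $X$ conditioned on $\Omega_N$.

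By Lemma~\ref{lem-mom} and \eqref{eq-trunc}, there are $\delta_j\to0$, not depending on $N$, such that on $\Omega_N$,
\begin{equation}\label{eq-good}
|S_n(X)-\alpha|\le\delta_j,\qquad\sum_{t<n}I_t\ge(s-\delta_j)n\qquad(n\in\Dk_j,\ j_1\le j\le N).
\end{equation}
Take such an $n$ and a word $u$ of length $n$. Let $A$ be the event of Lemma~\ref{lem-info}, with $b=(s-\delta_j)n$. Since $\kappa(t)\le t$, it is determined by uncovered digits and by cells of generation at most $j$. Hence $\Bk_i\sim A$ implies $i\le2j$. Lemmas~\ref{lem-lll} and \ref{lem-info} give
\begin{equation}\label{eq-frost}
\eta_N[u]=\Prob(A\mid\Omega_N)\le2^{2j}\,\Prob(A)\le n^2m^{-(s-\delta_j)n}.
\end{equation}

Let $\eta$ be a weak limit point of $(\eta_N)$. Cylinders are open and closed, so $\eta$ satisfies the bound \eqref{eq-frost} for all $n\in\Dk_j$ and $j\ge j_1$. By \eqref{eq-good}, it gives full mass to each closed set $\{|S_n-\alpha|\le\delta_j\}$. The ratio of consecutive elements of $\bigcup_j\Dk_j$ tends to $1$, and the summands in \eqref{def-S} are bounded. Therefore $S_n\to\alpha$ holds $\eta$-almost everywhere, and $\max_{|u|=n}\eta[u]\le m^{-sn+o(n)}$ along all integers. The mass distribution principle gives $D(\alpha)\ge s$. \qed

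\section{Upper bound for $\dim_HE(\alpha)$, and Theorems~\ref{th-var} and \ref{th-leg}}

\begin{proof}[Proof of Theorem~\ref{th-var}(i)]
Call $\nu$ \emph{admissible} if $\int S_n\,d\nu\to\alpha$, and let $s$ be the supremum in \eqref{eq-var}. By bounded convergence, every measure carried by $E(\alpha)$ is admissible. So $s\ge0$ if $E(\alpha)\neq\emptyset$. If $0<s'<D(\alpha)$, Frostman's lemma \cite[Chapter 8]{Mat} provides a probability measure on the Borel set $E(\alpha)$ with $\nu[u]=O(m^{-s'|u|})$, and then $\hl(\nu)\ge s'$. Hence $D(\alpha)\le s$.

If $s>-\infty$, apply Proposition~\ref{prop-main} to admissible measures with $\hl(\nu_q)\to s$. This gives $D(\alpha)\ge s$, and $\eta$ attains the supremum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-leg}]
Let $\beta$ be the infimum in the statement. Since $\Pi(p,0)=1$, we have $\beta\le1$. For an admissible $\nu$ and a sequence of tests as in the definition of $P(z)$, Lemma~\ref{lem-tree} gives
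$$
\liminf_i\Pi(p^i,\sigma^i)\ge\hl(\nu)+\langle z,\alpha\rangle.
$$
By \eqref{eq-var}, $D(\alpha)\le\beta$.

For the reverse inequality we may assume $\beta>-\infty$. Fix an integer $q\ge1$. Let $\mathcal T(q,n_0)$ be the convex set of tests supported in $[n_0,\infty)$ with $\sum_n|\sigma_n|\le q$. We claim that for some $n_0$,
\begin{equation}\label{eq-tests}
\Pi(p,\sigma)-\Bigl\langle\sum_n\sigma_n,\alpha\Bigr\rangle\ge\beta-\frac1q\quad\text{for all }(p,\sigma)\in\mathcal T(q,n_0).
\end{equation}
Otherwise, choose a violating test for each $n_0$, and pass to a subsequence along which $\sum_n\sigma_n$ converges to some $z$. Then $P(z)-\langle z,\alpha\rangle\le\beta-1/q$, contrary to the definition of $\beta$.

Consider
$$
\Psi(\nu;p,\sigma)=\sum_np_n\frac{H_n(\nu)}n+\sum_n\Bigl\langle\sigma_n,\int S_n\,d\nu-\alpha\Bigr\rangle.
$$
This function is affine in the test. It is concave and continuous in $\nu$, which ranges over a compact convex set. By Lemma~\ref{lem-tree}, its maximum over $\nu$ is the left-hand side of \eqref{eq-tests}. The minimax theorem \cite{KF} yields a single measure $\nu_q$ with $\Psi(\nu_q;p,\sigma)\ge\beta-1/q$ on all of $\mathcal T(q,n_0)$.

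Take tests concentrated at one $n\ge n_0$, first with $\sigma_n=0$ and then with $|\sigma_n|=q$. We obtain
$$
\frac{H_n(\nu_q)}n\ge\beta-\frac1q,\qquad\Bigl|\int S_n\,d\nu_q-\alpha\Bigr|\le\frac{2-\beta}q.
$$
Proposition~\ref{prop-main} now gives $D(\alpha)\ge\beta$.

Thus $D$ is an infimum of affine functions, or is identically $-\infty$. The remaining assertions follow, because $\{\alpha:\ E(\alpha)\ne\emptyset\}=\{D\ge0\}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-var}(ii)]
Let $U_i\subset[0,n_i)$ induce $c$-expanders in $G_R$, with $|U_i|\ge cn_i$. Passing to a subsequence, assume $n_{i-1}=o(|U_i|)$. Let
$$
K=\bigcup_i\bigl(U_i\cap[n_{i-1},n_i)\bigr),\qquad w_k=\mathbf 1_K(k).
$$
For $e=0,1$, let $g_e:\Sigma_m^\ell\to\{0,1\}$ indicate that the first $R$ digits of all $\ell$ arguments equal $e$. Put $f=(1-g_0-g_1,\ g_1-g_0)$. The measure $\nu=\frac12(\delta_{0^\infty}+\delta_{1^\infty})$ has $\int S_n\,d\nu=0$ for all $n$. So the right-hand side of \eqref{eq-var} is nonnegative at $\alpha=0$.

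We show that $E(0)$ is empty. Suppose $x\in E(0)$, and let $A_e$ be the set of $k\in U_i$ such that $x$ equals $e$ throughout $W_R(k)$. Since $S_{n_i}(x)\to0$,
$$
|U_i|-|A_0|-|A_1|=o(|U_i|),\qquad|A_1|-|A_0|=o(|U_i|).
$$
No edge of $G_R$ joins $A_0$ to $A_1$. The smaller of the two sets therefore has $(\frac12-o(1))|U_i|$ elements and $o(|U_i|)$ outside neighbours in $U_i$. This contradicts expansion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-sub}]
The overlap graphs of a subsystem are induced subgraphs of the $G_R$. If the expanders have bounded size, Theorem~\ref{th-leg} thus applies to every subsystem.

Otherwise, for some $R$ and $c$, we can choose induced $c$-expanders $U_i\subset[0,n_i)$ with $n_{i-1}=o(|U_i|)$. Define $K$ and $f$ as in the preceding proof, and consider the subsystem indexed by $K$. The sets $K\cap[0,n_i)$ and $U_i$ differ by $o(|U_i|)$ elements, so the same argument shows that $(0,0)$ is not a limit of the averages. But $(0,-1)$ and $(0,1)$ are the limits at $0^\infty$ and $1^\infty$. Hence $D$ is not concave.
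\end{proof}

\section{Times without large expanders: Theorem~\ref{th-times}}

In both cases we check the condition of Lemma~\ref{lem-sep}. Fix $R$ and $\eps$.

\begin{proof}[Proof of Theorem~\ref{th-times}(i)]
If $\ell=1$, put $a_2=a_1$. The sequences $u_k=\min(a_1(k),a_2(k))$ and $v_k=\max(a_1(k),a_2(k))$ are strictly increasing. Form a graph $\Gamma$ on the set $\{u_k,v_k:\ k<n\}$. Join consecutive elements of this set, and join $u_k$ to $v_k$ whenever $u_k<v_k$.

We claim that $\Gamma$ is planar; compare the planarity of one-queue graphs \cite{HR}. By linear interpolation, there is an increasing homeomorphism $\phi$ of $\R$ with $\phi(t)>t$ for all $t$, and with $\phi(u_k)=v_k$ whenever $k<n$ and $u_k<v_k$. Such a map is conjugate to a translation: $g\circ\phi=g+1$ for some increasing homeomorphism $g$ of $\R$. Place the vertex $t$ at the point with polar coordinates $(e^{g(t)},2\pi g(t))$. Draw the edges of the first kind along the resulting spiral. Draw those of the second kind as radial segments between consecutive turns. No two edges cross.

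By the planar separator theorem \cite{LT}, we can delete a set $Z_0$ of $O(\sqrt{n/\eps})$ vertices from $\Gamma$ and leave components of size at most $\eps n$. Let $Z$ consist of those $k<n$ for which $u_k$ or $v_k$ differs by less than $R$ from an element of $Z_0$. Then $|Z|\le4R|Z_0|=o(n)$.

Let $k,k'\in[0,n)\setminus Z$ be adjacent in $G_R$. Then one of $u_k,v_k$ differs by less than $R$ from one of $u_{k'},v_{k'}$, and no element of $Z_0$ lies between these two numbers. Hence $u_k$ and $u_{k'}$ are in the same component of $\Gamma\setminus Z_0$. Since $k\mapsto u_k$ is injective, the components of $G_R$ on $[0,n)\setminus Z$ have at most $\eps n$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-times}(ii)]
Let $\rho_{ij}=\lim\pi_i(t)/\pi_j(t)$, and fix an integer $M>5/\eps$. Suppose $k,k'\in[n/M,n)$ are adjacent in $G_R$, so that $|a_i(k)-a_j(k')|<R$ for some $i,j$. At $t=a_i(k)\ge n/M$ we have $\pi_i(t)=k+1$ and $|\pi_j(t)-k'-1|\le R$. Since $k/k'\in[1/M,M]$, for large $n$ this forces $0<\rho_{ij}<\infty$ and
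$$
\log k-\log k'=\log\rho_{ij}+o(1),
$$
uniformly in $k$ and $k'$.

By Dirichlet's theorem there is an integer $Q\ge1$ such that $Q\log\rho_{ij}$ is within $M^{-2}/2$ of an integer whenever $0<\rho_{ij}<\infty$. Put
$$
\omega(k)=Q\log(n/k)\bmod1\ \in\ \R/\Z.
$$
For large $n$, adjacent indices in $[n/M,n)$ have images at distance less than $M^{-2}$. The empirical distribution of $\omega(k)$, $1\le k<n$, converges to the reduction modulo $1$ of an exponential law with mean $Q$. The density of this limit is at most $Q^{-1}/(1-e^{-1/Q})<2$.

Delete the indices below $n/M$, and those with $\omega(k)$ within $M^{-2}$ of a multiple of $1/M$. For large $n$ these are at most $5n/M$ indices. Each remaining component is mapped by $\omega$ into one arc between consecutive multiples of $1/M$. So it has at most $2n/M$ vertices.
\end{proof}

\section{A discontinuous spectrum and further examples}

We use the monotone expanders of Bourgain and Yehudayoff \cite{BY}. Write $[n]=\{1,\ldots,n\}$. They proved that there are constants $c>0$ and $\Delta\in\N$ with the following property. For every large $n$ there are strictly increasing maps $\psi_1,\ldots,\psi_\Delta$, each from a subset of $[n]$ into $[n]$, such that $|\bigcup_j\psi_j(A)|\ge(1+c)|A|$ whenever $|A|\le n/2$. In particular,
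\begin{equation}\label{eq-BY}
\Bigl|\bigcup_j\psi_j(A)\setminus A\Bigr|\ge c|A|\qquad(A\subset[n],\ |A|\le n/2).
\end{equation}
We remove all fixed points from the domains, which does not affect \eqref{eq-BY}. To pass from $\Delta$ maps to three sequences we put each map in its own layer, in the spirit of Kannan's unraveling as used in \cite{DSW}.

\begin{proof}[Proof of Theorem~\ref{th-jump}]
The construction has one stage for each $n=2^q$, $q\ge q_0$. A stage occupies consecutive intervals of positions $J_0,\ldots,J_\Delta$, and the stages follow one another without gaps, starting from position $0$.

Let $|J_0|=n$, and let $\gamma_0:[n]\to J_0$ be the increasing bijection. For $1\le j\le\Delta$, choose $J_j$ and strictly increasing maps $\beta_j,\gamma_j:[n]\to J_j$ whose images cover $J_j$, such that
$$
\beta_j(u)=\gamma_j(v)\iff v=\psi_j(u).
$$
This is possible because $\psi_j$ is increasing: merge two ordered copies of $[n]$, identifying the matched pairs. The stage contributes the $\Delta n$ triples
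$$
\bigl(\gamma_{j-1}(u),\,\beta_j(u),\,\gamma_j(u)\bigr),\qquad1\le j\le\Delta,\quad u\in[n].
$$
List all triples in the lexicographic order of $(q,j,u)$, and call the $k$-th one $(a_1(k),a_2(k),a_3(k))$. Each $a_i$ is strictly increasing. A stage occupies between $n$ and $(2\Delta+1)n$ positions, so $a_i(k)=O(k)$. Every triple consists of three distinct positions.

Let $M\ge2$ be large. Put $\varphi=1$ if all three digits are zero, $\varphi=0$ if none is zero, and $\varphi=-M$ in the remaining \emph{mixed} cases. Then $\{1,2\}^{\N_0}\subset E(0)$, so $D(0)\ge\log_32$.

Let the digits be independent, each equal to zero with probability $p$. Every term then has mean $p^3-3Mp(1-p)$ and is correlated with boundedly many others. So the averages converge almost surely to this mean. As $p$ runs from $1/2$ to $1$, the mean takes all values in $[-1,1]$. The corresponding level sets are therefore nonempty.

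Now let $x\in E(\alpha)$ with $\alpha>0$. The stages grow geometrically, so the sum $\Phi$ of the terms of a stage is $(\alpha+o(1))\Delta n$. Consider a stage with $\Phi>0$. Let $\mu$ be its number of mixed triples, and let $A=\{u:\ x_{\gamma_0(u)}=0\}$. Call $u$ \emph{bad} if one of its $\Delta$ triples is mixed, and \emph{good} otherwise. There are at most $\mu$ bad elements.

Consecutive triples of $u$ share a position. So for good $u$, the digits in its triples are all zero if $u\in A$, and all nonzero if $u\notin A$. The triples of $u$ and of $\psi_j(u)$ also share a position. So if both are good, they lie on the same side of the partition $\{A,[n]\setminus A\}$. Applying \eqref{eq-BY} to the smaller side, we get
$$
\min(|A|,n-|A|)\le B\mu,\qquad B=(\Delta+1)/c.
$$

Take $M\ge\Delta(B+1)$. If $|A|\le n/2$, then $\Phi\le\Delta(|A|+\mu)-M\mu\le0$, which is excluded. Thus $n-|A|\le B\mu$. Also $0<\Phi\le\Delta n-M\mu$ gives $\mu<\Delta n/M$. Every nonzero digit of the stage lies in a triple of some $u$ that is bad or outside $A$. Hence the number of nonzero digits is at most
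$$
(2\Delta+1)(B+1)\mu\le\delta n,\qquad\delta=(2\Delta+1)(B+1)\Delta/M.
$$
It follows that for infinitely many $N$, the first $N$ digits of $x$ include at most $2\delta N$ nonzero ones. If $M$ is large enough, there are at most $3^{\eps N}$ such words of length $N$. Covering by their cylinders gives $D(\alpha)\le\eps$.
\end{proof}

\subsection{Further examples}
Omitting finitely many indices does not change the level sets. So it is enough that the sequences be eventually strictly increasing.

\begin{example}\label{ex-reg}
Suppose $a_i(k)\sim C_ik^{\beta_i}(\log k)^{\gamma_i}$, with $C_i>0$ and $\beta_i\ge1$. Then $\pi_i(t)$ is asymptotic to a positive multiple of $t^{1/\beta_i}(\log t)^{-\gamma_i/\beta_i}$, so Theorem~\ref{th-times}(ii) applies. Both dimension formulas therefore hold, with any bounded weights, for any finite collection of increasing sequences of the following kinds:
\begin{itemize}
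\item integer polynomials, and $\lfloor k^\beta\rfloor$ with $\beta\ge1$;
\item the same functions evaluated at the $k$-th prime;
\item sequences having a positive density, such as Beatty sequences or the squarefree numbers;
\item almost every sequence obtained by selecting each $t\ge1$ independently with probability $t^{-\beta}$, where $0<\beta<1$.
\end{itemize}
\end{example}

\begin{example}\label{ex-hardy}
Let $a_i(k)=\lfloor g_i(k)\rfloor$ be increasing, where the $g_i$ are logarithmico-exponential functions in the sense of Hardy, of any growth. For each $\rho>0$, the function $g_i(\rho y)-g_j(y)$ has eventually constant sign. So $g_i^{-1}(t)/g_j^{-1}(t)$ eventually stays on one side of each $\rho$, and hence has a limit in $[0,\infty]$. Since $\pi_i(t)\sim g_i^{-1}(t+1)$, Theorem~\ref{th-times}(ii) applies again.
\end{example}

The times in Theorem~\ref{th-jump} were built for the purpose. For averages over three parameters, the same obstruction appears with linear times.

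\begin{example}
Let $x\in\{0,1\}^{\N_0^3}$. For $v\in\N_0^3$, let $W(v)$ consist of $v$, the three points $v+e_i$, and the six points $v+v_je_i$ with $i\ne j$. The last six are the images $A_1v,\ldots,A_6v$ of $v$ under the elementary matrices. The averages
$$
\frac1{N^3}\sum_{v\in[0,N)^3}\bigl(\mathbf 1_{\{x\equiv0\text{ on }W(v)\}},\ \mathbf 1_{\{x\equiv1\text{ on }W(v)\}}\bigr)
$$
are multiple ergodic averages of $f(T^vx,T^{A_1v}x,\ldots,T^{A_6v}x)$, with $f$ locally constant. The constant configurations give the limits $(1,0)$ and $(0,1)$. We claim that $(\frac12,\frac12)$ is not a limit, so the set of limits is not convex.

Suppose it is the limit at $x$. Join each $v$ to the other points of $W(v)$. Then only $o(N^3)$ edges in $[0,2N)^3$ join different digits. By the theorem of Margulis \cite{Mar,GG}, the graphs on $(\Z/z\Z)^2$ that join $(a,b)$ to $(a+1,b)$, $(a,b+1)$, $(a+b,b)$ and $(a,a+b)$ are expanders, uniformly in $z$. In the plane $v_3=z$, our edges include the translations by $ze_1$ and $ze_2$. So each Margulis edge on the square $[0,z)^2\times\{z\}$ is a path of at most two of our edges, and each of our edges is used boundedly often. Hence, with $o(N^3)$ exceptional points in total, $x$ is constant on each of these squares with $z<N$.

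Fix $\delta>0$. For $\delta N\le z<N$, every point of $[0,N)^2\times\{z\}$ is joined to its reduction modulo $z$ by a path of such translations. Each edge and each endpoint serves $O(\delta^{-2})$ of these paths. Thus, outside $\delta N^3+o(N^3)$ points of $[0,N)^3$, the digit $x_v$ is a function of $v_3$. By symmetry the same holds with $v_1$ in place of $v_3$. So $x$ is constant outside $O(\delta N^3)$ points of the cube. For small $\delta$ this contradicts the assumed limit.
\end{example}

\end{document}
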